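\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\game}[1]{\mathcal{G}_{\T,\varphi,#1}}
\newcommand{\st}{\blacktriangleright}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\mix}[1]{a[#1\mapsto b]}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\demo}{\hfill$\triangle$}

\title{The Exact Reach of Game-Based Verification\\ for Asynchronous Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

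\begin{abstract}
Many asynchronous hyperproperties require that several executions can be stuttered so that a relation between their states holds at all times.
Beutner and Finkbeiner gave a sound verification game for the $\forall^*\exists^*$ fragment of asynchronous HyperLTL.
They proved it complete for such invariants when all traces are universally quantified and the relation is a conjunction of binary rectangle closed constraints.
We determine exactly how far this theorem extends.
The game is complete for the strictly larger class of \emph{join closed} constraints of any arity, on finite and infinite systems.
Conversely, any one constraint that is not join closed suffices to build a fixed three-trace invariant with an undecidable finite-state model-checking problem, and a four-trace invariant for which the problem is $\Pi^1_2$-complete.
More generally, for every set of constraints and every trace prefix $\forall^n\exists^m$, we determine whether the game is complete and whether model checking is decidable.
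For $n\geq 2$ the two answers coincide: either the game with window size one is complete, or no sound and effective proof method is.
\end{abstract}

\section{Introduction}

Hyperproperties \cite{CS08} are requirements that relate several executions of a system.
A standard example is observational determinism \cite{ZM03}, which asks that executions with the same public input produce the same sequence of public outputs.
The executions may produce these outputs at different speeds, so a specification has to align them before it can compare them.

\paragraph{Asynchronous HyperLTL.}
The logic A-HLTL \cite{BCBFS21} provides quantification over alignments.
We use the notation of \cite{BF25}, where $\beta\st\pi$ says that $\beta$ is a stuttering of the trace $\pi$.
Observational determinism, non-inference, and stuttering refinement are all based on formulas of the form
\begin{equation}\label{eq:inv}
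\forall\pi_1\ldots\forall\pi_n.\ \exists\pi_{n+1}\ldots\exists\pi_{n+m}.\
\exists\beta_1\st\pi_1\ldots\exists\beta_{n+m}\st\pi_{n+m}.\ \Box\,\theta,
\end{equation}
where $\theta$ has no temporal operators.
We call \eqref{eq:inv} an \emph{invariant of type $(n,m)$}.

\paragraph{Game-Based Verification.}
Model checking A-HLTL is undecidable \cite{BCBFS21}, and for the full logic it is as hard as second-order arithmetic \cite{RZ26}.
Beutner and Finkbeiner \cite{BF25} approximate it by a game in which a verifier builds the stutterings step by step, seeing a window of $Z$ states on each trace.
The game is always sound.
Their most general completeness theorem for invariants covers type $(n,0)$ when $\theta$ is a conjunction of \emph{rectangle closed} constraints, each relating two traces.
It does not cover mutual exclusion, inequalities, or the equation $x_{\beta_1}=y_{\beta_2}+z_{\beta_3}$.
This leaves two questions.
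For which constraints is the game complete?
And where it is incomplete, could another method do better?

\paragraph{A Classification.}
We answer both questions for conjunctions over an arbitrary set $\Gamma$ of constraints (Theorem~\ref{thm:main}).
For two universal traces, the dividing line is rectangle closure.
For three or more, it is a condition that we call join closure.
With a quantifier alternation, the game is complete only if no constraint relates its arguments to each other.
When $n\geq2$, crossing the line makes the set of correct finite-state systems not even recursively enumerable, for a suitable fixed invariant.
In these cases, neither larger windows nor any other effectively checkable certificate can restore completeness.

\paragraph{Structure and Contributions.}
Our contributions are as follows.
\textbf{(1)} We classify completeness and decidability for all $\Gamma$, $n$, and $m$ (Section~\ref{sec:invariants}).
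\textbf{(2)} We prove completeness for all join closed invariants (Section~\ref{sec:complete}).
\textbf{(3)} We prove the matching negative results, with the least possible number of traces (Section~\ref{sec:negative}).
For at most three universal traces that are read through separate variables, we also show that join closure characterizes completeness for each individual formula.

\section{Overview}\label{sec:overview}

Consider the mutual exclusion invariant
\[
\forall\pi_1.\forall\pi_2.\ \exists\beta_1\st\pi_1.\exists\beta_2\st\pi_2.\ \Box\neg(x_{\beta_1}\wedge y_{\beta_2}).
\]
Take a system in which $x$ and $y$ are initially false, $y$ is true from the second step on, and $x$ may become true once, for a single step, at an arbitrarily late time.
The invariant holds: if $x$ becomes true on $\pi_1$, we let $\beta_2$ wait in the initial state until that step has passed.
Yet the verifier loses for every window size.
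She must eventually move $\beta_2$, and the refuter makes $x$ true only afterward.

\paragraph{Conflicting Moves.}
In this example, two moves are safe individually but not together.
Join closure says that this never happens, even for moves that advance overlapping sets of traces.
The verifier can then always advance as many traces as possible.

\paragraph{From One Conflict to Undecidability.}
Our main task is to show that any single conflict can be amplified into an undecidable problem.
There are essentially two kinds of conflict.
The first is mutual exclusion.
The second is the addition of bits, where a change in the sum can be matched by either summand.
With either kind, we can force one trace to be embedded in another with gaps of bounded length.

An embedding has no control state, so we store information in its position modulo a constant.
This divides the target trace into \emph{lanes}.
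Two lanes check that the traces describe a computation of a machine, and they escape into a third lane if they find an error.
Only the third lane survives when the machine halts.
The lanes must never cross, since an embedding could otherwise switch between them freely.

\section{Preliminaries}

We write $[k]:=\{1,\ldots,k\}$.
For $c,d\in\nat^k$, the componentwise maximum is $c\vee d$, and $\mathbf 1_M$ is the indicator vector of $M\subseteq[k]$.
For $k$-tuples $a$ and $b$, the tuple $\mix M$ agrees with $b$ on $M$ and with $a$ elsewhere.
Hardness refers to many-one reductions.

\paragraph{Transition Systems.}
A transition system over a set $\Sigma$ is a tuple $\T=(S,s_0,\kappa,\ell)$ with a possibly infinite set of states $S$, an initial state $s_0$, a nonempty set $\kappa(s)\subseteq S$ of successors for each $s$, and a labeling $\ell:S\to\Sigma$.
Its \emph{traces} are the label sequences of the infinite paths from $s_0$.
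Formulas are evaluated on systems whose labels are assignments $\mathcal X\to\mathbb V$.
Here $\mathbb V$ is a fixed set of values, and $\mathcal X$ is a finite set of variables that may depend on the formula.

\paragraph{Alignments.}
A stuttering of a trace $t$ is a sequence $t\circ f$ with $f:\nat\to\nat$ monotone and surjective.
Fix traces $t_1,\ldots,t_k$ and a $k$-ary relation $P$ on labels.
A position $c\in\nat^k$ is \emph{valid} if $(t_1(c_1),\ldots,t_k(c_k))\in P$.
A \emph{walk} is an infinite sequence of valid positions that starts at $0$ and has increments in $\{0,1\}^k$.
A \emph{$P$-alignment} is a walk in which every coordinate is unbounded.
Thus $P$-alignments correspond to tuples of stutterings on which $P$ always holds.

\section{Asynchronous Invariants}\label{sec:invariants}

Let $\varphi$ be the invariant \eqref{eq:inv}, with $k:=n+m\geq1$.
In $\theta$, the symbol $x_{\beta_i}$ denotes the current value of $x\in\mathcal X$ on $\beta_i$.
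So $\theta$ defines a $k$-ary relation $\sem\theta$ on labels.
We have $\T\models\varphi$ iff for all traces $t_1,\ldots,t_n$ of $\T$ there are traces $t_{n+1},\ldots,t_k$ of $\T$ such that $t_1,\ldots,t_k$ have a $\sem\theta$-alignment.
We write $\MC(\varphi)$ for the problem of deciding $\T\models\varphi$ for a given finite $\T$.

A \emph{constraint language} $\Gamma$ is a set of finitary relations over $\mathbb V$.
We call $\varphi$ a \emph{$\Gamma$-invariant} if $\theta$ is a conjunction of atoms $R(x^1_{\beta_{i_1}},\ldots,x^d_{\beta_{i_d}})$ with $R\in\Gamma$.
In statements about decision problems, values are finitely represented and each $R\in\Gamma$ is decidable.

The fragments in \cite{BF25} also allow Boolean combinations of one positive occurrence of $\Box\theta$ with formulas about the initial state.
All stutterings begin with $\ell(s_0)$, so on a given system such a body is equivalent to true, false, or $\Box\theta$.
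Our positive results therefore cover these combinations as well.

\subsection{The Verification Game}

For an invariant $\varphi$ and $Z\geq1$, the game $\game Z$ of \cite{BF25} takes the following form.
Each index $i\in[k]$ has a \emph{window}, which is a finite path whose first state is the current state of $\beta_i$.
Initially, the refuter chooses for each $i\leq n$ a path of $Z$ states from $s_0$.
The other windows contain only $s_0$.
A round has three steps.
\begin{enumerate}
\item The refuter appends a successor state to each window $i\leq n$.
\item The verifier appends a successor state to each window $i>n$ and chooses a \emph{progress set} $M\subseteq[k]$. The indices in $M$ are said to \emph{move}.
\item The windows in $M$ lose their first state. All windows are then cut to at most $Z$ states by deleting from the end.
\end{enumerate}
The verifier wins a play if the current states always satisfy $\theta$ and every index moves infinitely often.
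If a universal index does not move, its appended state is deleted, and the refuter may propose a different one in the next round.
The game is a B\"uchi game, so allowing strategies with memory does not change the winner.
We use the soundness theorem of \cite{BF25}: if the verifier wins $\game Z$ for some $Z$, then $\T\models\varphi$.

\subsection{Closure Conditions}

\begin{definition}
A $d$-ary relation $R$ is \emph{join closed} if, for all tuples $a,b$ and all $M_1,M_2\subseteq[d]$,
\[
a\in R,\quad \mix{M_1}\in R,\quad \mix{M_2}\in R
\qquad\Longrightarrow\qquad \mix{M_1\cup M_2}\in R.
\]
It is \emph{rectangle closed} if this holds for all disjoint $M_1,M_2$.
It is a \emph{product} if $a,b\in R$ implies $\mix M\in R$ for all $M$, that is, if $R$ is the Cartesian product of its unary projections. \demo
\end{definition}

Products are join closed, and join closed relations are rectangle closed.
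For binary relations, join closure and rectangle closure both coincide with the notion of rectangle closure in \cite{BF25}.

\begin{lemma}\label{lem:inherit}
If all relations in $\Gamma$ have one of these three properties, then so does $\sem\theta$ for every $\Gamma$-invariant.
\end{lemma}
\begin{proof}
Consider one atom, and let $\iota$ map each argument position to the index of the stuttering it reads.
Replacing the labels in $M$ replaces the arguments in $\iota^{-1}(M)$.
Preimages preserve unions and disjointness, so the atom inherits the property.
All three properties are preserved by intersection.
\end{proof}

\begin{example}\label{ex:closed}
Over $\mathbb Q$, the relations $\leq$ and $\neq$ are not rectangle closed.
The relation $x+y=z$ is rectangle closed, because changes to disjoint sets of coordinates add up.
It is not join closed, because it contains $(0,0,0)$, $(1,0,1)$, and $(0,1,1)$, but not $(1,1,1)$.

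Now let $R$ consist of the tuples $(p(1),\ldots,p(k))$, where $p$ is a polynomial of degree at most $d\geq1$.
This is the consistency condition for the shares in polynomial secret sharing.
If $k>3d$, then $R$ is join closed.
Indeed, $a$, $\mix{M_1}$, and $\mix{M_2}$ take at most two values in each coordinate, so their three Hamming distances sum to at most $2k<3(k-d)$.
Distinct tuples of $R$ have distance at least $k-d$.
Hence two of the three tuples coincide, and then $\mix{M_1\cup M_2}$ is one of the three.
Every projection of $R$ to two coordinates is $\mathbb Q^2$, so $R$ is not a conjunction of binary constraints. \demo
\end{example}

\subsection{The Classification}

We associate the following condition on $\Gamma$ with each type.
\begin{center}
\begin{tabular}{ll}
\toprule
Type $(n,m)$ & Condition\\
\midrule
$n=0$, or $(n,m)=(1,0)$ & none\\
$n=2$, $m=0$ & every relation in $\Gamma$ is rectangle closed\\
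$n\geq3$, $m=0$ & every relation in $\Gamma$ is join closed\\
$n\geq1$, $m\geq1$ & every relation in $\Gamma$ is a product\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Classification]\label{thm:main}
Fix a constraint language $\Gamma$ and a type $(n,m)$.
\begin{enumerate}
\item Suppose the condition holds. For every $\Gamma$-invariant $\varphi$ of this type and every system $\T$, the verifier wins $\game1$ if and only if $\T\models\varphi$.
\item Suppose the condition fails. There are a $\Gamma$-invariant $\varphi$ of this type and a finite system $\T\models\varphi$ such that the verifier loses $\game Z$ for every $Z$.
\item If the condition holds or $n\leq1$, then $\MC(\varphi)$ is decidable for every $\Gamma$-invariant $\varphi$ of this type. Otherwise, there is such a $\varphi$ for which $\MC(\varphi)$ is $\Pi^0_1$-hard and, if $n+m\geq4$, even $\Pi^1_2$-complete.
\end{enumerate}
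\end{theorem}

We prove the positive statements in Section~\ref{sec:complete} and the negative ones in Section~\ref{sec:negative}.

\section{Completeness}\label{sec:complete}

\subsection{Join Closed Invariants}

\begin{theorem}\label{thm:join}
Let $\T$ be any system, and let $\varphi$ be an invariant of type $(n,0)$ such that $\sem\theta$ is join closed.
The verifier wins $\game1$ if and only if $\T\models\varphi$.
\end{theorem}

By Lemma~\ref{lem:inherit} and Example~\ref{ex:closed}, this strictly extends the theorem on rectangle closed invariants in \cite{BF25}.
We use the maximal strategy of that paper.
The point that needs proof is that this strategy moves every index infinitely often, although the refuter can keep changing his proposals.

\begin{lemma}\label{lem:walks}
If $c$ and $g$ are walks for the same traces and a join closed relation, then $c(r)\vee g(t)$ is valid for all $r,t$.
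\end{lemma}
\begin{proof}
Put $h(r,t):=c(r)\vee g(t)$ and use induction on $r+t$.
The positions $h(r,0)=c(r)$ and $h(0,t)=g(t)$ are valid.
There are sets $M_1,M_2$ with $h(r+1,t)=h(r,t)+\mathbf1_{M_1}$ and $h(r,t+1)=h(r,t)+\mathbf1_{M_2}$.
Their maximum is $h(r+1,t+1)=h(r,t)+\mathbf1_{M_1\cup M_2}$, which is valid by join closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
One direction is soundness.
Assume $\T\models\varphi$, so that $\theta$ holds initially.
Call a progress set \emph{safe} in a round if $\theta$ holds after playing it.
As long as $\theta$ holds, the empty set is safe and safe sets are closed under union.
The verifier always plays the largest safe set, which maintains $\theta$.

Suppose that in some play the set $I$ of indices that move only finitely often is nonempty.
Let $J:=[n]\setminus I$, and choose $r_0$ such that no index of $I$ moves in round $r_0$ or later.
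For $j\in J$, let $p_j$ be the infinite path traversed by index $j$.
For $i\in I$, let $p_i$ consist of the finite path traversed by $i$, the state proposed for $i$ in round $r_0$, and an arbitrary continuation.
Let $c(r)\in\nat^n$ count the moves of each index before round $r$.
Then $c$ is a walk for the traces of $p_1,\ldots,p_n$.
Since $\T\models\varphi$, these traces also have an alignment $g$.

Let $t$ be least such that $M:=\{i\in I\mid g(t)_i>c(r_0)_i\}$ is nonempty.
Then $g(t)_i=c(r_0)_i+1$ for $i\in M$.
Choose $r\geq r_0$ with $c(r)_j\geq g(t)_j$ for all $j\in J$.
As $c(r)$ and $c(r_0)$ agree on $I$, Lemma~\ref{lem:walks} shows that $c(r)\vee g(t)=c(r)+\mathbf1_M$ is valid.

We now transport this move back to round $r_0$.
Let $a$ be the tuple of labels at $c(r)$, and let $b$ be the tuple of labels at $c(r_0)+\mathbf1_M$.
Then $a$, $\mix M$, and $\mix J$ are the labels at the valid positions $c(r)$, $c(r)+\mathbf1_M$, and $c(r_0)$.
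Hence $b=\mix{M\cup J}\in\sem\theta$.
So $M$ was safe in round $r_0$, and its indices moved in that round.
This contradicts $\emptyset\neq M\subseteq I$.
\end{proof}

Unary relations and rectangle closed binary relations are join closed.
Together with Lemma~\ref{lem:inherit}, this proves Theorem~\ref{thm:main}(1) for $m=0$.

\subsection{Existential Trace Quantifiers}

The remaining positive cases are routine.
Let $\T\models\varphi$.
If $n=0$, the verifier follows witnessing paths and their alignment, as in \cite{BF25}.
If $\sem\theta=P_1\times\cdots\times P_k$, then all traces stay in $P_i$ for each $i\leq n$, and some trace stays in $P_i$ for each $i>n$.
The verifier follows paths for the latter traces and moves all indices in every round.
This completes the proof of Theorem~\ref{thm:main}(1).

Finite B\"uchi games can be solved effectively, so $\MC(\varphi)$ is decidable whenever the condition holds.
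For $n=1$, we build a nondeterministic automaton that reads $t_1$.
It stores the current letter of $t_1$ and states of $\T$ for $\pi_2,\ldots,\pi_k$, subject to $\theta$.
A transition guesses a progress set $M$ and successor states, and it reads a letter exactly if $1\in M$.
A generalized B\"uchi condition requires each index to move infinitely often.
Then $\T\models\varphi$ iff the automaton accepts all traces of $\T$, which is a decidable inclusion of $\omega$-regular languages.

\section{Incompleteness and Undecidability}\label{sec:negative}

It is convenient to give each trace its own system.
Suppose that $\theta$ reads pairwise disjoint sets of variables on $\beta_1,\ldots,\beta_k$.
Given $\T_1,\ldots,\T_k$, form their synchronous product $\T$, and take the variables read on $\beta_i$ from component $i$.
Evaluating $\varphi$, or playing the game, on $\T$ then amounts to resolving $\pi_i$ on $\T_i$.
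The other components of $\pi_i$ are never read and never block.

\subsection{Individual Formulas}

The example of Section~\ref{sec:overview} generalizes to a converse of Theorem~\ref{thm:join}.

\begin{theorem}\label{thm:single}
Let $\varphi$ be an invariant of type $(n,0)$, $n\leq3$, that reads pairwise disjoint sets of variables on its stutterings.
If $\sem\theta$ is not join closed, there is a finite $\T\models\varphi$ such that the verifier loses $\game Z$ for every $Z$.
\end{theorem}
\begin{proof}
Let $a,b,M_1,M_2$ violate join closure.
Both $M_1\setminus M_2$ and $M_2\setminus M_1$ are nonempty.
Since $n\leq3$, we may assume $M_1\setminus M_2=\{i\}$.
Let $\T_i$ have states $q_0,q_1,q_2$ labeled $a_i,b_i,a_i$, with initial state $q_0$, edges $q_0\to q_1\to q_2$, and loops on $q_0$ and $q_2$.
For $j\in M_2$, let $\T_j$ have the single trace $a_jb_j^\omega$.
Any remaining $\T_j$ has the single trace $a_j^\omega$.

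If trace $i$ stays in $q_0$, move $M_2$ once.
Otherwise, advance $i$ to its last visit of $q_0$, move $M_1$, and then move $\{i\}\cup(M_2\setminus M_1)$.
In both cases, move all indices from then on.
Only $a$, $\mix{M_1}$, and $\mix{M_2}$ occur, so $\T\models\varphi$.

In the game, the refuter proposes $q_0$ for $i$ until all indices of $M_2$ have moved.
From then on he never proposes the loop on $q_0$.
If every index moves infinitely often, $i$ eventually reaches $q_1$, and the labels are then $\mix{M_1\cup M_2}\notin\sem\theta$.
\end{proof}

\subsection{Boolean Patterns}

We call $Q\subseteq\{0,1\}^d$ a \emph{pattern} of $\Gamma$ if there are $R\in\Gamma$, tuples $a,b$, and pairwise disjoint sets $I_1,\ldots,I_d$ of coordinates such that
\[
Q(z_1,\ldots,z_d)\iff \mix{\textstyle\bigcup_{l:\,z_l=1}I_l}\in R.
\]
Let $\Sigma_1,\ldots,\Sigma_k$ be finite alphabets.
A relation $P\subseteq\Sigma_1\times\cdots\times\Sigma_k$ is \emph{definable} if it is a conjunction of conditions $Q(z_1,\ldots,z_d)$, where $Q$ is a pattern and each $z_l$ is a Boolean function of one of the $k$ letters.

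A definable $P$ yields a $\Gamma$-invariant as follows.
For each conjunct, write an atom $R$ with fresh variables as arguments.
The variable in argument $p\in I_l$ is read on the trace that determines $z_l$.
Its value is $b_p$ if $z_l=1$ and $a_p$ otherwise.
A variable in any remaining argument $p$ is read on $\beta_1$ and has the constant value $a_p$.
The formula depends only on $P$ and the type.
By the product construction, model checking it decides whether given systems $\T_i$ over $\Sigma_i$ admit $P$-alignments under the given quantifier prefix.
It therefore suffices to work with definable relations.

\begin{lemma}\label{lem:patterns}\leavevmode
\begin{enumerate}
\item[(a)] If some relation in $\Gamma$ is not a product, then equality of two bits is definable.
\item[(b)] If some relation in $\Gamma$ is not rectangle closed, then every conjunction of conditions on two letters is definable.
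\item[(c)] If all relations in $\Gamma$ are rectangle closed and some relation is not join closed, then $\Gamma$ has a pattern $Q$ with $\{000,101,011\}\subseteq Q\subseteq\{000,101,011,110\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $a,b\in R$ with $\mix M\notin R$.
The pattern given by $M$ and its complement contains $00$ and $11$, but not $10$.
So $Q(z_1,z_2)\wedge Q(z_2,z_1)$ is equality.

(b) A violation with disjoint $M_1,M_2$ gives the pattern $\neg(z_1\wedge z_2)$.
Use one conjunct for each forbidden pair of letters.

(c) Take a violation and the sets $M_1\setminus M_2$, $M_2\setminus M_1$, and $M_1\cap M_2$.
The resulting pattern contains $000$, $101$, and $011$, but not $111$.
It inherits rectangle closure from $R$.
If $100\in Q$, then $000,100,011$ force $111\in Q$, and the case $010$ is symmetric.
If $001\in Q$, then $001,101,011$ force $111\in Q$.
\end{proof}

\subsection{Embeddings and Schedules}

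Let $A,B$ be finite alphabets, $E\subseteq A\times B$, and $F\subseteq B$.
An \emph{embedding} of $u\in A^\omega$ in $v\in B^\omega$ is a function $f:\nat\to\nat$ such that, for all $t$,
\[
f(0)=0,\qquad 1\leq f(t+1)-f(t)\leq 11,\qquad (u(t),v(f(t)))\in E.
\]
It is \emph{recurrent} if $v(f(t))\in F$ for infinitely many $t$.

\begin{proposition}\label{prop:embed}
There are fixed $A,B,E,F$ with the following properties.
Given finite systems over $A$ and over $B$, it is $\Pi^0_1$-hard to decide whether every trace of the first has an embedding in every trace of the second.
For recurrent embeddings, the problem is $\Pi^1_2$-hard.
\end{proposition}

The proof is the lane construction, given in full in Appendix~\ref{app:embed}.
To pass from embeddings to alignments, we first spell out the tests one letter at a time.

Order the alphabet $K:=A\uplus\{\s{beg},\s{acc},\s{end}\}$ so that $\s{beg}$ is first and $\s{end}$ is last.
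The \emph{block} of $b\in B$ lists, in this order, the letters $\s{beg}$ and $\s{end}$, all $a$ with $(a,b)\in E$, and $\s{acc}$ if $b\in F$.
Let $\hat v$ be the concatenation of the blocks of $v(0),v(1),\ldots$.
Consecutive letters of $\hat v$ are different.

A \emph{frame} lists all of $K$ in order.
Let $\lambda_0\lambda_1\cdots$ be the concatenation of frames $0,1,2,\ldots$, and call its positions \emph{slots}.
In frame $11t$, the slots of $\s{beg}$, $u(t)$, and $\s{end}$ are \emph{mandatory}, and the slot of $\s{acc}$ is \emph{special}.
A \emph{schedule} for $(u,v)$ is a set of slots that contains all mandatory slots and spells $\hat v$.
It is \emph{recurrent} if it contains infinitely many special slots.

\begin{lemma}\label{lem:schedule}
There is a (recurrent) schedule for $(u,v)$ iff there is a (recurrent) embedding of $u$ in $v$.
\end{lemma}
\begin{proof}
Given $f$, place block number $f(t)$ in frame $11t$.
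Place the at most ten blocks strictly between $f(t)$ and $f(t+1)$ in the following frames, one in each.
Conversely, the slots of a schedule in frame $11t$ spell exactly one block, say number $f(t)$, and this block contains $u(t)$.
We have $f(0)=0$.
The next ten frames offer only ten slots for $\s{beg}$, so $1\leq f(t+1)-f(t)\leq11$.
In both directions, the special slot of frame $11t$ is used iff $v(f(t))\in F$.
\end{proof}

\subsection{From Schedules to Alignments}

We encode schedules in two ways.
Both use the trace $V:=\emptyset\,\{\hat v(0)\}\,\emptyset\,\{\hat v(1)\}\cdots$ over $2^K$.
To express recurrence, both add the trace $H:=(01)^\omega$.
In the constraints, the name of a trace stands for its current letter.

\paragraph{Binary Encoding.}
Let $U:=\s{pause}\ \sigma_0\ \s{pause}\ \sigma_1\cdots$, where $\sigma_i$ records $\lambda_i$ and whether slot $i$ is mandatory or special.
We require $V=\emptyset$ at a pause, $V=\{\lambda_i\}$ at a mandatory slot, and $V\subseteq\{\lambda_i\}$ at any other slot.
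If $H$ is present, then $H=1$ must imply that $U$ is at a special slot, and it must imply $V=\{\s{acc}\}$.
Each of these conditions involves two traces.

\paragraph{Additive Encoding.}
Let $Q$ be as in Lemma~\ref{lem:patterns}(c).
We use traces $U$ and $W$ whose letters have components $(\s{clk},\s{set},\s{sp})$.
For each slot $i$, the trace $W$ has the three letters
\[
(i\bmod2,\ \emptyset,\ 0)\qquad(i\bmod2,\ \{\lambda_i\},\ e_i)\qquad(i\bmod2,\ \emptyset,\ 0),
\]
where $e_i=1$ iff slot $i$ is special.
Thus $W$ is periodic and does not depend on $u$ or $v$.
The trace $U$ is the same, except that the middle letter of a mandatory slot is $(i\bmod 2,\emptyset,0)$.
We require
\[
U.\s{clk}=W.\s{clk}
\qquad\text{and}\qquad
Q(\lambda\in U.\s{set},\ \lambda\in V,\ \lambda\in W.\s{set})\quad\text{for all }\lambda\in K.
\]
If $H$ is present, we also require $Q(U.\s{sp},H,W.\s{sp})$.

\begin{lemma}\label{lem:align}
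In either encoding, the traces without $H$ have an alignment iff $(u,v)$ has a schedule.
With $H$, they have an alignment iff $(u,v)$ has a recurrent schedule.
\end{lemma}
\begin{proof}
Take an alignment.
We claim that time is covered by successive finite intervals, one for each slot $i$, with these properties:
\begin{itemize}
\item $V=\emptyset$ at both ends of the interval, and $V\subseteq\{\lambda_i\}$ throughout;
\item if $i$ is mandatory, then $V=\{\lambda_i\}$ at some time;
\item $H=1$ only if $i$ is special and $V\neq\emptyset$.
\end{itemize}
In the binary encoding, the interval runs from the pause before $\sigma_i$ to the pause after it.
In the additive encoding, the clock forces $U$ and $W$ to be in the same slot at all times, and the interval is the time spent in slot $i$.
Both traces are at the first letter of the slot when the interval begins and at its last letter when it ends.
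All tuples of $Q$ have even parity.
So $V$ is the symmetric difference of $U.\s{set}$ and $W.\s{set}$, and $H=U.\s{sp}\oplus W.\s{sp}$.
This proves the claim.

Since consecutive letters of $\hat v$ differ, $V$ visits at most one position with a nonempty letter in each interval.
The slots in which it does so form a schedule.
If $H$ is present, it equals $1$ infinitely often, so the schedule is recurrent.

Conversely, take a schedule and process the slots in order.
In the binary encoding, $U$ takes two steps per slot, and $V$ moves along if the slot is used.
In the additive encoding, $U$ and $W$ traverse an unused slot together.
They also traverse a mandatory slot together, with $V$ moving along.
In any other used slot, we move $\{V,W\}$, then $\{U,V\}$, then $\{U,W\}$.
The arguments of $Q$ for $\lambda_i$ then run through $000,011,101,000$.
Afterward, $U$ and $W$ enter the next slot together.
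In both encodings, $H$ moves with $V$ in used special slots and rests otherwise.
All constraints hold, and $H$ moves infinitely often if the schedule is recurrent.
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3), negative part]
Let $n\geq2$, and suppose the condition fails.
From finite systems for $u$ and $v$ we can compute finite systems for $U$ and $V$.
We quantify these two traces universally.
The systems for $W$ and $H$ have one trace each, so their quantifiers do not matter.
Surplus traces remain unconstrained.

Let $m=0$.
If some relation is not rectangle closed, the binary encoding is definable by Lemma~\ref{lem:patterns}(b).
Otherwise $n\geq3$, and the additive encoding is definable by Lemma~\ref{lem:patterns}(a) and (c).

Let $m\geq1$, and let $P$ be the relation of the binary encoding.
Add an existential trace whose system has the tuples of $P$ as states and labels, and has all possible edges.
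Its initial state is the tuple of initial letters.
Require each of its components to equal the letter of the corresponding trace.
This is definable by Lemma~\ref{lem:patterns}(a).
A witness trace and an alignment for these equalities exist iff the other traces have a $P$-alignment.

Each case uses at most three traces without $H$ and at most four with $H$.
Hardness now follows from Proposition~\ref{prop:embed} and Lemmas~\ref{lem:schedule} and~\ref{lem:align}.
For membership in $\Pi^1_2$, observe that $\T\models\varphi$ quantifies universally over paths, then existentially over paths and an alignment, and then states an arithmetical condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $n\geq2$, take the invariant just constructed.
Its hard instances use only a fixed finite set of values, so their games can be constructed and solved.
If every positive instance were won for some $Z$, soundness would let us enumerate exactly the positive instances.
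This contradicts $\Pi^0_1$-hardness.

For $n=1$ and $m\geq1$, Lemma~\ref{lem:patterns}(a) lets us require equal letters from $\{0,1,2,3\}$ on $\beta_1$ and $\beta_2$.
Let $\T_1$ have these letters as states, with initial state $0$, edges $0\to1$, $1\to0$, $1\to2$, $1\to3$, and loops on $2$ and $3$.
Let $\T_2$ have an initial state labeled $0$ that leads to state $1$ in either of two copies of $\T_1$, one without state $2$ and one without state $3$.
The two systems have the same traces, so the invariant holds.
The refuter alternates between $0$ and $1$ until $\beta_2$ first moves.
He then heads for the letter that is missing from the chosen copy.
The verifier must either violate equality or stop moving some index.
\end{proof}

The equation given in \cite{BF25} as an example outside their fragment is undecidable on its own.

\begin{corollary}
Over the integers, $\MC(\varphi)$ is $\Pi^0_1$-hard for the invariant of type $(3,0)$ with $\theta=(x_{\beta_1}=y_{\beta_2}+z_{\beta_3})$.
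\end{corollary}
\begin{proof}
Use the additive encoding with $Q=\{000,101,011\}$, and give $V$ a clock bit that is always $0$.
The constraints say that the bit vector of $W$ is the componentwise sum of those of $U$ and $V$, where the vectors consist of the clock and the set.
Read these vectors as numbers $x$, $y$, and $z$ in base $3$, so that no carries occur.
\end{proof}

\section{Related Work}

\paragraph{Verification of A-HLTL.}
Baumeister et al.\ \cite{BCBFS21} decide their admissible formulas, whose invariants are equalities, by reduction to HyperLTL.
Their fragments also include single-trace temporal formulas, which we do not study, and quantifier alternation for a restricted kind of equalities.
Hsu et al.\ \cite{HBFS23} treat terminating systems.
The game, its soundness, and the maximal strategy are due to Beutner and Finkbeiner \cite{BF25}.
They also identified closure of safe progress sets under union as the reason for completeness.
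We turn this into a condition on relations of any arity and show that it is necessary.
The incompleteness of stepwise games for $\forall\exists$ prefixes is familiar from the synchronous setting \cite{CFST19,BF22}.

\paragraph{Undecidability.}
The undecidability proof in \cite{BCBFS21} uses two universal traces and a body of the form $\Box\psi_1\wedge\Diamond\psi_2$.
Regaud and Zimmermann \cite{RZ26} show that model checking the full logic is equivalent to truth in second-order arithmetic.
Our lower bounds hold for pure invariants built from any one relation that violates the relevant condition.
The idea of accepting a pair of words by finding an error in it is classical for multitape automata \cite{FR68}.
Finkel \cite{F09} proved that universality of infinitary rational relations is $\Pi^1_2$-complete.
Those automata have control states, which an alignment lacks.
Embeddings with bounded gaps were studied for random words by Grimmett, Liggett, and Richthammer \cite{GLR10}.

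\paragraph{Constraint Languages.}
Classifying a problem by its allowed relations follows Schaefer \cite{S78}.
Rectangularity and its connection with Mal'tsev operations are well known in constraint satisfaction; see, e.g., \cite{DR13}.
In that terminology, rectangle closure is invariance under the partial operation given by $p(x,x,y)=p(y,x,x)=y$.
Join closure adds Pixley's identity $p(y,x,y)=y$.
The proof of Lemma~\ref{lem:walks} is the usual tiling argument for confluence.

\section{Conclusion and Future Work}

For every constraint language and every $\forall^*\exists^*$ trace prefix, we have determined whether the verification game is complete for invariants and whether their model checking is decidable.
The only decidable classes that the game misses have exactly one universal trace and at least one existential trace.

Several questions remain.
The classification concerns classes of formulas, and an undecidable class still contains decidable formulas.
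Theorem~\ref{thm:single} treats individual formulas only for up to three traces.
We have not determined the exact degree of undecidability for all types with $n+m\leq3$.
Finally, it would be interesting to classify invariants with several stutterings of one trace, or with more quantifier alternations.

\appendix

\section{Hardness of Embeddings}\label{app:embed}

We prove Proposition~\ref{prop:embed} in three steps.
We fix a machine model, encode its computations by noncrossing lanes, and turn the lanes into an embedding problem.

\subsection{Queue Machines}

Let $\Lambda$ be a finite alphabet containing distinct letters $\#$ and $\blank$.
Each letter carries a \emph{command} from $\{\s{none},\s{push},\s{split},\s{mark}\}$, and $\#$ and $\blank$ carry $\s{none}$.
A \emph{machine} has finitely many states, an initial state, a set of halting states, and transitions $(q,x,y,q')$ with $x\in\Lambda$.
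We require $y=\blank\#$ if $x=\#$, and $y\in\Lambda\setminus\{\#\}$ otherwise.
Every pair $(q,x)$ has at least one transition.

A \emph{transition sequence} is an infinite sequence of transitions $(q_t,x_t,y_t,q_{t+1})$ from the initial state.
It is a \emph{computation} if $x_0x_1x_2\cdots=\#y_0y_1y_2\cdots$.
This word then has the form $\#w_1\#w_2\cdots$ with $w_1=\blank$, where $w_{r+1}$ arises by rewriting $w_r$ in one sweep and appending $\blank$.
We number the letters of $w_r$ from $1$ to $r$.
A computation \emph{halts} if it visits a halting state.
Since transitions always exist, any $T$ initial transitions for which $x_0\cdots x_{T-1}$ is a prefix of $\#y_0\cdots y_{T-1}$ extend to a computation.

A \emph{pebble run} on a computation is a sequence $o_1=1,o_2,\ldots$ governed by the command of $w_r(o_r)$.
For $\s{push}$, we have $o_{r+1}=o_r+1$.
For $\s{split}$, we have $o_{r+1}\in\{o_r,o_r+1\}$.
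Otherwise $o_{r+1}=o_r$.
In particular, $o_r\leq r$.
The run is \emph{recurrent} if it sees $\s{mark}$ infinitely often.
A computation is \emph{spaced} if no pebble run has a round $r$ in which $o_r>1$ and $w_r(o_r-1)$ carries $\s{push}$ or $\s{split}$.

\begin{lemma}\label{lem:machine}
For a suitable fixed $\Lambda$, it is $\Pi^0_1$-hard to decide whether no computation of a machine halts.
It is $\Pi^1_2$-hard to decide whether every computation has a recurrent pebble run, even for machines that have no halting states and only spaced computations.
\end{lemma}
\begin{proof}
Let each letter other than $\#$ consist of a symbol from a fixed tape alphabet, a head flag, an auxiliary flag, and a command.
The letter $\blank$ is an empty cell without flags.
A machine can then simulate a nondeterministic one-tape Turing machine, with $w_r$ as the tape.
The first sweep places the head on cell $1$.
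Writing and moving right take one sweep.
To move left, the machine puts the auxiliary flag on cell $1$ and advances it until it precedes the head.
It tests and advances the flag in alternate sweeps, which is possible because the state persists between sweeps.
The machine can also \emph{issue} a command at any cell whose index it has computed: it writes the command in one sweep and erases it in the next.
The first claim follows from the halting problem.

For the second claim, we use the standard normal form of a $\Pi^1_2$ set $N\subseteq\nat$ (see \cite{R67}).
There is a decidable predicate $C$ such that $e\in N$ iff
\[
\forall\alpha\in\{0,1\}^\omega\ \exists\delta\in\{0,1\}^\omega:\quad
C(e,\alpha{\restriction}l,\delta{\restriction}l)\text{ for infinitely many }l.
\]
The machine for $e$ works in finite stages $l=0,1,\ldots$ and issues one command at a time.
At the start of stage $l$, the finite pebble runs correspond bijectively to the binary strings of length $l$.
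The run of the string with binary value $i$ is on cell $2i+1$.

For $i=2^l-1,\ldots,0$ in this order, the machine issues $\s{push}$ at cells $2i+1,\ldots,4i$, then $\s{split}$ at $4i+1$, and then $\s{push}$ at $4i+2$.
The run for $i$ becomes two runs on cells $4i+1$ and $4i+3$, which represent the two extensions of its string.
During each of these commands, all other runs are to the left of the command or on cells at least $4i+5$.
So the computation is spaced.
The machine then guesses $\alpha(l)$, which is its only nondeterministic choice.
It issues $\s{mark}$ at the cell of every string $d$ of length $l+1$ with $C(e,\alpha{\restriction}(l+1),d)$.
Computations thus correspond to choices of $\alpha$, and their recurrent pebble runs to suitable $\delta$.
\end{proof}

\subsection{Noncrossing Lanes}

The \emph{control word} of a transition sequence is $\s{start}\,\gamma_0\gamma_1\cdots$, where $\gamma_t=\s{halt}$ if $q_t$ is halting and $\gamma_t=(x_t,y_t)$ otherwise.
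A \emph{data word} is any $z=z_0z_1\cdots\in\#\blank\Lambda^\omega$.
Each \emph{cell} $j\in\nat$ has five \emph{points}, one in each lane:
\[
\s P_j:=5j,\qquad \s M_j:=5j+1,\qquad \s Y_j:=5j+2,\qquad \s F_j:=5j+3,\qquad \s X_j:=5j+4.
\]
Lanes $\s X$ and $\s Y$ compare $z$ with the letters read and written, and $\s F$ is the escape lane.
Lane $\s P$ carries the pebble, which visits $\s M$ when it sees $\s{mark}$.

For a fixed $z$, each control letter defines a set of edges between points.
The letter $\s{start}$ has edges from $0$ to $\s X_0$, $\s P_1$, and $\s Y_1$.
The letter $\s{halt}$ has the edges $\s F_j\to\s F_{j+1}$.
For a letter $(x,y)$, call cell $j$ \emph{fast} if $x=\#$ and either $z_jz_{j+1}=\blank\#$ or $z_j$ carries $\s{push}$ or $\s{split}$.
Let $j^+:=j+2$ if $j$ is fast, and $j^+:=j+1$ otherwise.
The edges of $(x,y)$ are as follows.
\begin{itemize}
\item $\s F_j\to\s F_{j^+}$.
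\item $\s X_j\to\s X_{j+1}$ if $z_j=x$, and $\s X_j\to\s F_{j^+}$ otherwise.
\item $\s Y_j\to\s Y_{j+|y|}$ if $y$ is a prefix of $z_jz_{j+1}$, and $\s Y_j\to\s F_{j^+}$ otherwise.
\item If $x\neq\#$, then $\s P_j\to\s P_{j+1}$ and $\s M_j\to\s P_{j+1}$.
\item If $x=\#$, then $\s M_j$ has no edge. The point $\s P_j$ has no edge if $j>0$ and $j-1$ is fast. Otherwise its targets depend on the command of $z_j$: they are $\s P_{j+1}$ for $\s{none}$, $\s M_{j+1}$ for $\s{mark}$, $\s P_{j+2}$ for $\s{push}$, and both $\s P_{j+1}$ and $\s P_{j+2}$ for $\s{split}$.
\end{itemize}

\begin{lemma}\label{lem:noncross}
Every edge $(p,q)$ satisfies $1\leq q-p\leq11$.
If $(p,q)$ and $(p',q')$ are edges of the same letter and $p<p'$, then $q\leq q'$.
\end{lemma}
\begin{proof}
The bounds follow by inspection; the longest edge is $\s Y_j\to\s F_{j+2}$.
The second claim is clear for $\s{start}$ and $\s{halt}$.
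If $x\neq\#$, every cell is mapped monotonically into the next one.

Let $x=\#$.
If $j$ is not fast, then $\s P_j$ can lead only to $\s P_{j+1}$ or $\s M_{j+1}$, the points $\s Y_j$ and $\s F_j$ lead to $\s F_{j+1}$, and $\s X_j$ leads to $\s F_{j+1}$ or $\s X_{j+1}$.
These targets are in order and precede those of all later cells.
If $j$ is fast, then $z_j\neq\#$.
So $\s P_j$ can lead only to $\s P_{j+1}$ or $\s P_{j+2}$, the point $\s Y_j$ leads to $\s Y_{j+2}$ or $\s F_{j+2}$, and $\s F_j$ and $\s X_j$ lead to $\s F_{j+2}$.
These targets are again in order.
The points $\s P_{j+1}$ and $\s M_{j+1}$ have no edges, and the targets of all later points are at least $\s F_{j+2}$.
\end{proof}

A \emph{route} for a control word and a data word is an infinite sequence $p_0=0,p_1,\ldots$ such that $(p_i,p_{i+1})$ is an edge of the control letter at position $i$.
It is \emph{recurrent} if it visits lanes $\s M$ or $\s F$ infinitely often.

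\begin{lemma}\label{lem:routes}
All pairs of a control word and a data word have a route iff no computation halts.
For a machine with no halting states and only spaced computations, all pairs have a recurrent route iff every computation has a recurrent pebble run.
\end{lemma}
\begin{proof}
Fix a pair, and let $T\leq\infty$ be the first index at which the transition sequence is in a halting state.
Call the pair \emph{consistent} if the concatenation of the $x_t$ with $t<T$ is a prefix of $z$, and the concatenation of the $y_t$ with $t<T$ is a prefix of $z_1z_2\cdots$.
The edges starting from $\s X_0$ and $\s Y_1$ perform exactly these two comparisons and enter lane $\s F$ at the first mismatch.
Lane $\s F$ always continues and is never left.
So an inconsistent pair has a recurrent route, while for a consistent pair lane $\s F$ is unreachable.

A consistent pair has no route if $T<\infty$, and it has a route in lane $\s X$ if $T=\infty$.
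A consistent pair with $T<\infty$ exists iff some computation halts.
Indeed, a halting computation gives one with $z=x_0x_1\cdots$, and the first $T$ transitions of such a pair extend to a computation.
This proves the first claim.

For the second claim, the consistent pairs are exactly the computations with $z=x_0x_1\cdots$.
Their routes in lanes $\s X$ and $\s Y$ are not recurrent, so consider the routes through $\s P_1$.
Let $t_r$ be the position of the $\#$ before $w_r$.
We show by induction that, just before $\gamma_{t_r}$, such a route is at $\s P_{t_r+o_r}$, where $o_1,\ldots,o_r$ is a finite pebble run.
This holds for $t_1=0$ and $o_1=1$.
Cell $t_r+o_r$ contains $w_r(o_r)$.
The preceding cell is not fast, because $w_r(o_r)\neq\#$ and the computation is spaced.
Hence $\gamma_{t_r}$ changes the offset in exactly the ways allowed for the pebble, and it leads to lane $\s M$ iff the command is $\s{mark}$.
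The next $r\geq1$ letters have $x\neq\#$, so they lead to lane $\s P$ and preserve the offset.
Thus recurrent routes correspond to recurrent pebble runs.
\end{proof}

\subsection{From Routes to Embeddings}

An embedding can restrict the positions it visits, but not the steps between them.
We therefore scale by $23$ and replace each edge $e=(p,q)$ by the line
\[
L_e(s):=(23-s)\,p+s\,q,\qquad 0\leq s\leq23.
\]
If $\gamma$ is the control letter at position $i$, put $u(23i+s):=(\gamma,s)$ for $0\leq s<23$.
Put $v(h):=(h\bmod115,\ z_{j-4}\cdots z_{j+1})$, where $j=\lfloor h/115\rfloor$ and negative indices carry a padding symbol.
Let $A$ and $B$ be the finite sets of all letters that can arise in this way.
Define
\[
((\gamma,s),v(h))\in E\quad\text{iff}\quad h=L_e(s)\text{ for some edge }e\text{ of }\gamma.
\]
The right-hand side depends only on the two letters.
Such an edge has $h-242\leq23p\leq h$, so it starts in one of the cells $j-3,\ldots,j$.
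Up to translation, the edges leaving a cell $j'$ are determined by $\gamma$ and $z_{j'-1}z_{j'}z_{j'+1}$, with the padding identifying cell $0$.
Let $F$ consist of the letters with first component $23$ or $69$, which correspond to lanes $\s M$ and $\s F$.
The sets $A,B,E,F$ do not depend on the machine.

\begin{lemma}\label{lem:interpolate}
There is a (recurrent) route iff there is a (recurrent) embedding of $u$ in $v$.
\end{lemma}
\begin{proof}
A route gives the embedding $f(23i+s):=L_{(p_i,p_{i+1})}(s)$.

Conversely, let $f$ be an embedding.
By the definition of $E$, we have $f(23i)=23p_i$ for some points $p_i$, with $p_0=0$.
Fix $i$, and for $0\leq s\leq22$ choose an edge $e_s$ of the control letter at position $i$ with $f(23i+s)=L_{e_s}(s)$.
The increments of $f$ and the slopes of the lines lie in $[1,11]$, so
\[
|f(23i+s+1)-L_{e_s}(s+1)|\leq10.
\]
For $s=22$, both terms are multiples of $23$, so $e_{22}$ has target $p_{i+1}$.
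Also, $e_0$ has source $p_i$.
For $s\leq21$, write $e_s=(p,q)$ and $e_{s+1}=(p',q')$.
By Lemma~\ref{lem:noncross}, $p'-p$ and $q'-q$ do not have opposite signs, so the inequality becomes
\[
(22-s)\,|p'-p|+(s+1)\,|q'-q|\leq10.
\]
Hence $p=p'$ for $s\leq10$, and $q=q'$ for $s\geq11$.
It follows that $e_{11}=(p_i,p_{i+1})$, so the $p_i$ form a route.

Finally, $23$ is prime, so $L_e(s)$ is not a multiple of $23$ for $0<s<23$.
In both directions, therefore, $f$ visits $F$ exactly at the times $23i$ for which $p_i$ is in lane $\s M$ or $\s F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
The words $u$ are the traces of a finite system that follows the transitions of the machine and counts modulo $23$.
The words $v$ are the traces of a finite system that counts modulo $115$, stores six letters of $z$, and guesses the next one.
The first letters of $u$ and $v$ are fixed, so one initial state suffices in each system.
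Both systems can be computed from the machine.
The proposition now follows from Lemmas~\ref{lem:machine}, \ref{lem:routes}, and~\ref{lem:interpolate}.
\end{proof}

\end{document}
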